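\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NP}{\textsf{NP}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\RIH}{\textsf{RIH}}
\newcommand{\PCP}{\textsf{PCP}}
\newcommand{\PCPP}{\textsf{PCPP}}
\newcommand{\CSP}{\textsf{CSP}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\val}{\mathrm{val}}
\newcommand{\enc}{\mathsf{Enc}}
\newcommand{\dig}{\mathsf{dig}}
\newcommand{\on}{\mathsf{on}}
\newcommand{\mv}{\mathsf{move}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\lrsg}{\leftrightsquigarrow}
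\newcommand{\gap}{(1,1-\eps)\text{-}\mathrm{GapMaxMin}\text{-}k\text{-}\mathsf{CSP}_q}

\title{On the Reconfiguration Inapproximability Hypothesis:\\ A Proof without \PCP{}s}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A reconfiguration problem asks whether one solution can be turned into another by small changes. The \emph{Reconfiguration Inapproximability Hypothesis} (\RIH) of Ohsaka [STACS'23] says that, for constraint satisfaction problems, this question stays \PSPACE-hard when a small constant fraction of the constraints may be violated along the way. It was proved by Karthik and Manurangsi and by Hirahara and Ohsaka [STOC'24], and again by Ohsaka [ICALP'25]. All three proofs invoke \PCP{}s of proximity, a strong form of the \PCP\ theorem.

We give a short proof of \RIH\ that uses no \PCP\ and no locally testable code. The reduction stores the tape of a Turing machine as two stacks, each a codeword of an expander code with a cyclic symmetry. The only external result needed is the existence of explicit constant-degree expander graphs.
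\end{abstract}

\section{Introduction}

In \emph{combinatorial reconfiguration} we are handed two solutions of a search problem and must travel from one to the other through solutions, making one small change at a time. The basic example is a constraint satisfaction problem (\CSP), where a change resets one variable. Such problems are typically \PSPACE-complete. Ito et al.~\cite{IDH11} considered their approximate versions, proved some of them \NP-hard, and asked whether they are \PSPACE-hard.

Ohsaka~\cite{Ohs23} reduced this question, for a long list of problems, to a single statement, the \emph{Reconfiguration Inapproximability Hypothesis} (\RIH). It concerns the problem $\gap$, whose input is a \CSP\ of arity $k$ and alphabet size $q$ with two satisfying assignments. In a yes-instance the two are joined by a path of satisfying assignments. In a no-instance every path between them visits an assignment that violates more than an $\eps$ fraction of the constraints. \RIH\ states that telling these cases apart is \PSPACE-hard for some constants $k$, $q$ and $\eps>0$.

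\RIH\ was proved by Karthik and Manurangsi, in work now merged into a paper with Guruswami, Ren and Wu~\cite{GKMRW}, and independently by Hirahara and Ohsaka~\cite{HO24}. Ohsaka~\cite{Ohs25} then gave a simpler, modular proof made of a robustization step and a composition step. Each of these proofs gets its gap from a \emph{\PCP\ of proximity} (\PCPP), or assignment tester~\cite{BGHSV06,DR06}, which it uses as a black box. Written out in full, each therefore contains a proof of the \PCP\ theorem~\cite{AS98,ALMSS98,Din07}. This leaves a basic question:
\begin{center}
\emph{Can \RIH\ be proved without the \PCP\ theorem?}
\end{center}

\subsection{Our Contribution}

We show that it can, by giving an elementary proof of the main theorem of~\cite{GKMRW} (Theorem~1 there) with an explicit gap.

\begin{theorem}\label{thm:rih}
Let $\eps=1/1000$. For some constants $k,q\in\mathbb N$, the problem $\gap$ is \PSPACE-hard.
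\end{theorem}

The proof is a single deterministic polynomial-time reduction. It takes explicit expander graphs (Theorem~\ref{thm:expander}) from the literature, and otherwise needs only linear algebra and the textbook description of a Turing machine. It involves no linearity or low-degree test, no gap amplification and no proof composition. To our knowledge it is the first proof of \RIH\ that avoids the \PCP\ theorem.

This is the sense in which the proof is simpler. The whole argument is about as long as the earlier reductions are \emph{after} a \PCPP\ has been granted to them.

Our constants $k$ and $q$ are large, whereas the reduction of~\cite{GKMRW} has $k=3$. This does not affect the usual consequences. The reductions of~\cite{Ohs23} start from any constants, and give \PSPACE-hardness of approximation for the reconfiguration versions of 2-\CSP, 3SAT, Independent Set, Clique and Vertex Cover. The optimal hardness factors of Hirahara and Ohsaka~\cite{HO26} are in turn obtained by reduction from the 2-\CSP\ case.

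\subsection{Proof Overview}

In the earlier proofs a \PCPP\ certifies that certain strings are close to codewords and that the encoded messages are correctly related. Three observations let us do without it.

\paragraph{Staying near a codeword.}
A string that passes almost all parity checks of an expander code may still be far from the code. However, its distance from any given codeword is either at most $2\eps$ or more than a fixed constant. A reconfiguration sequence starts at a codeword and takes small steps, so it can never cross the range in between. In particular, errors do not accumulate, however long the sequence is.

\paragraph{Guessing a codeword.}
For the same reason, we cannot let a fresh codeword be written down from scratch. We reach it by a walk instead. Suppose the code is invariant under a coordinate permutation $T$, and fix a codeword $w$. The relation $y'=Ty+aw$, for a scalar $a$, can be checked one coordinate at a time, and it carries closeness to the code over from $y$ to $y'$ and back. Repeating this step leads to every vector in the span of $w,Tw,T^2w,\dots$.

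\paragraph{Codewords as stacks.}
In characteristic two, if the order of $T$ is a power of two, then $S=T-I$ is nilpotent. The codeword $a_0w+a_1Sw+a_2S^2w+\cdots$ then behaves like a stack with $a_0$ on top. The statement ``$x$ is $y$ with $a$ pushed on top'' becomes $x=aw+Sy$, and each coordinate of this equation involves just three symbols of $x$ and $y$. To pop a stack we therefore decode nothing: we guess $a$ and $y$, and check the equation. Two stacks simulate a tape.

\begin{remark}[Sources of the ingredients]
Keeping several encoded copies, with a variable in every constraint that says which copy is exempt from checking, is the idea of~\cite{GKMRW}. Alternating between two copies appears in~\cite{HO24}. Our code is a Tanner code~\cite{Tan81}, analyzed as by Sipser and Spielman~\cite{SS96}. The forbidden range of distances is known as clustering or an energy barrier; see, e.g., \cite{ABN23}. Tanner codes on cyclic lifts of expanders were used by Panteleev and Kalachev~\cite{PK22}, and explicit lifts with much better parameters than ours are given in~\cite{JMO22}. Our lift is a zig-zag product~\cite{RVW02}, bounded by the method of~\cite{RV05}. The nilpotence of $T-I$ is familiar from repeated-root cyclic codes, and the two-stack tape is folklore. In a related spirit, Anshu et al.~\cite{ABGNV26} build \PCP{}s with polylogarithmically many queries from fault-tolerant computation on locally testable tensor codes. What we add is the use of the barrier in place of local testing in a reconfiguration reduction, together with the guess-and-check stacks.
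\end{remark}

\section{Preliminaries}

\paragraph{Notations.}
Let $\F$ be a field and $P$ a finite set. The \emph{weight} of $f\in\F^P$ is the fraction of $p\in P$ with $f(p)\neq0$, and $\Delta(f,g)$ is the weight of $f-g$. The length of a word $\alpha$ is $|\alpha|$ and its reversal is $\alpha^{\rev}$. For real matrices, $\|\cdot\|$ is the spectral norm.

\subsection{Constraint Satisfaction Problems}\label{sec:csp}

An instance $\Pi$ of $k$-\CSP$_q$ has a $k$-uniform hypergraph $(V,E)$, an alphabet $\Sigma$ with $|\Sigma|\le q$, and one predicate $\Sigma^k\to\{0,1\}$ per hyperedge. For $\psi:V\to\Sigma$, let $\val_\Pi(\psi)$ be the fraction of predicates that $\psi$ satisfies. A \emph{reconfiguration sequence} is a list of assignments in which consecutive ones differ in one variable. Its value is the least value of its members. We write $\val_\Pi(\psi_s\lrsg\psi_t)$ for the greatest value of a sequence from $\psi_s$ to $\psi_t$. Given $\Pi$ and satisfying assignments $\psi_s,\psi_t$, the problem $\gap$ is to distinguish $\val_\Pi(\psi_s\lrsg\psi_t)=1$ from $\val_\Pi(\psi_s\lrsg\psi_t)<1-\eps$.

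We take two harmless liberties when describing an instance. First, each variable may have its own domain of size at most $q$. To return to one alphabet $\Sigma$, read each variable through a fixed surjection from $\Sigma$ onto its domain. Sequences then project to the domains, and lift back along fixed right inverses, with no change in value. Second, a constraint may depend on any number of variables below $k$. We pad it to arity $k$ with private dummy variables, given the same values in $\psi_s$ and $\psi_t$. This also makes all hyperedges distinct.

\subsection{String Rewriting}

Let $\Gamma$ be a finite alphabet and $R\subseteq\Gamma^2\times\Gamma^2$ a symmetric set of \emph{rules}. Let $\sim$ be the equivalence relation on words generated by $\alpha u\beta\sim\alpha v\beta$ for $(u,v)\in R$ and $\alpha,\beta\in\Gamma^*$. Our starting point is the following classical fact, which involves no gap. We recall its proof.

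\begin{theorem}[see \cite{BO84,Wro18}]\label{thm:word}
There are fixed $\Gamma$ and $R$ for which it is \PSPACE-hard to decide, given words $\sigma_s,\sigma_t$ of the same length $m$, whether $\sigma_s\sim\sigma_t$.
\end{theorem}

\begin{proof}
Fix a deterministic one-tape machine for a \PSPACE-complete language. We may assume that it stays within the first $m$ cells, where $m$ is polynomial in the input length, that its head moves at every step, and that it accepts by halting in one fixed configuration $\sigma_t$ with a blank tape. Write a configuration as the $m$ tape symbols, with the control state attached to the scanned one. A step of the machine rewrites two adjacent letters. Let $R$ consist of these rewritings and their reverses, and let $\sigma_s$ be the initial configuration.

If the machine accepts, then $\sigma_s\sim\sigma_t$. Conversely, a rule takes a configuration to its successor or to one of its predecessors. Successors are unique and $\sigma_t$ has none, so every rule preserves the property that the run from the current configuration reaches $\sigma_t$. Hence $\sigma_s\sim\sigma_t$ implies acceptance.
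\end{proof}

\subsection{Expander Graphs}

Let $J$ be the $n\times n$ matrix with all entries $1/n$.

\begin{theorem}[\cite{Mar73,GG81}]\label{thm:expander}
There is an even constant $d$ such that, for every perfect square $n$, one can construct in time $\mathrm{poly}(n)$ a $d$-regular multigraph on $n$ vertices whose random walk matrix $H$ satisfies $\|H-J\|\le1/32$.
\end{theorem}

For instance, the $8$-regular Margulis--Gabber--Galil graph achieves the bound $5\sqrt2/8$ \cite[Section~8]{HLW06}, so its $30$th power will do. We put $D:=d^2$.

\section{\PSPACE-Hardness of Approximation from Expander Codes}

This section proves Theorem~\ref{thm:rih}. We first state what we need from the code, and construct it in Section~\ref{sec:code}. For a permutation $\tau$ of $P$, define linear operators on $\F^P$ by
\[
(Tf)(p):=f(\tau p)\qquad\text{and}\qquad S:=T-I.
\]

\begin{lemma}\label{lem:code}
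Fix a finite field $\F$ of characteristic two with $|\F|\ge D$. Given $m\ge1$, one can construct in time $\mathrm{poly}(m)$ a set $P$ of size $N\ge1000$, a permutation $\tau$ of $P$, a vector $w\in\F^P$, and for each $p\in P$ a \emph{test}, which is a system of homogeneous linear equations in at most $2D$ coordinates of a vector in $\F^P$. These satisfy the following, where $K$ is the space of vectors that pass every test.
\begin{itemize}
\item (Barrier) A vector of weight $\mu\le1/64$ fails at least a $\mu/2$ fraction of the tests.
\item (Symmetry) $TK=K$, and there is $n\ge1$ with $T^n=I$ and $S^n=0$.
\item (Depth) $w\in K$ and $S^mw\ne0$.
\end{itemize}
\end{lemma}

Applying the barrier property to a difference of two codewords gives
\begin{equation}\label{eq:distance}
f,g\in K\ \text{ and }\ \Delta(f,g)\le1/64\quad\Longrightarrow\quad f=g.
\end{equation}

Take $\Gamma$ and $R$ from Theorem~\ref{thm:word}. Fix a finite field $\F$ of characteristic two with $|\F|>\max\{D,|\Gamma|\}$, and identify $\Gamma$ with a set of \emph{nonzero} elements of $\F$. Given an instance $\sigma_s,\sigma_t\in\Gamma^m$, apply Lemma~\ref{lem:code} with this $m$.

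\subsection{From String Rewriting to a Graph on Codewords}

\paragraph{Stacks.}
Let $M:=\{g(S)w: g\in\F[z]\}$. Since $S=T-I$ and $T^n=I$, this is the span of $w,Tw,\dots,T^{n-1}w$. Thus $M\subseteq K$ and $TM=M$.

For $x=g(S)w$, let $\dig(x):=g_0g_1\cdots g_m$ be the string of the lowest $m+1$ coefficients of $g$. This depends only on $x$. Indeed, suppose that $g(S)w=0$ with $g\neq0$, and write $g=z^jh$ with $h(0)\ne0$. As $S$ is nilpotent, $h(S)$ is invertible. Hence $S^jw=0$, which forces $j>m$.

We say that $x\in M$ \emph{holds} the word $\alpha\in\Gamma^*$ if $\dig(x)$ begins with $\alpha0$. Since $0\notin\Gamma$, a vector holds at most one word. For $\alpha=a_0\cdots a_{j-1}$ put $\enc(\alpha):=\sum_{i<j}a_iS^iw$. This vector holds $\alpha$ whenever $|\alpha|\le m$, and
\begin{equation}\label{eq:concat}
\enc(u\beta)=\enc(u)+S^{|u|}\enc(\beta).
\end{equation}

\begin{lemma}\label{lem:stack}
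Let $x,y\in M$ and $u\in\Gamma^*$ satisfy $x=\enc(u)+S^{|u|}y$.
\begin{itemize}
\item (Pop) If $x$ holds $\alpha$, then $\alpha=u\beta$ for a word $\beta$ that $y$ holds.
\item (Push) If $y$ holds $\beta$ and $|u\beta|\le m$, then $x$ holds $u\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
The string $\dig(x)$ consists of the first $m+1$ symbols of the concatenation $u\,\dig(y)$. Both parts follow, because $u$ contains no $0$.
\end{proof}

\paragraph{States and Moves.}
A \emph{table} is a quadruple $X=(x_1,x_2,y_1,y_2)$ of vectors in $\F^P$, and $X(p)\in\F^4$ lists their entries at $p$. The distance $\Delta$ between two tables is the largest of the four componentwise distances. A \emph{state} is a table in $M^4$. We think of $x_1$ and $x_2$ as the parts of a word to the left and right of a cursor, and of $y_1,y_2$ as scratch space.

Let $R^+:=R\cup\{(a,a):a\in\Gamma\}$; the added pairs will move the cursor. A \emph{move} consists of a map $\phi$ on tables and a possibly empty list of equations, its \emph{guard}. There are constantly many moves, of three kinds.
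\begin{description}
\item[Idle:] $\phi(X)=X$, with empty guard.
\item[Guess $(a,b)\in\F^2$:] $\phi(X)=(x_1,\,x_2,\,Ty_1+aw,\,Ty_2+bw)$, with empty guard.
\item[Commit $(u,v)\in R^+$:] $\phi(X)=(y_1,y_2,x_1,x_2)$, with guard
\begin{equation}\label{eq:guard}
x_2=\enc(u)+S^{|u|}y_2,\qquad y_1=\enc(v^{\rev})+S^{|v|}x_1.
\end{equation}
\end{description}
Moves have two properties that we will use.
\begin{itemize}
\item[(M1)] Each $\phi$ preserves the distance between tables and permutes the set of states.
\item[(M2)] $\phi(X)(p)$ depends only on $X(p)$ and $X(\tau p)$. Each guard equation, read at coordinate $p$, involves three entries of $X$: two at $p$ and one at $\tau^\ell p$, where $\ell=|u|=|v|\in\{1,2\}$.
\end{itemize}
The last statement holds because $S=T-I$ and, in characteristic two, $S^2=T^2-I$.

The \emph{state graph} is the undirected graph on $M^4$ that joins $X$ to $\phi(X)$ for every move whose guard $X$ satisfies. For $\sigma\in\Gamma^m$, let $X_\sigma:=(0,\enc(\sigma),0,0)$.

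\begin{lemma}\label{lem:graph}
The states $X_{\sigma_s}$ and $X_{\sigma_t}$ are connected in the state graph if and only if $\sigma_s\sim\sigma_t$.
\end{lemma}

\begin{proof}
\emph{If.} Since $T^n=I$, performing $n$ guess moves adds $\sum_{i<n}a_iT^iw$ to $y_1$ and $\sum_{i<n}b_iT^iw$ to $y_2$, with coefficients of our choice. So the states with a given pair $(x_1,x_2)$ form a connected set. Denote this set by $[\alpha\,|\,\beta]$ when $x_1=\enc(\alpha^{\rev})$ and $x_2=\enc(\beta)$. For $(u,v)\in R^+$, the state
\[
\bigl(\enc(\alpha^{\rev}),\ \enc(u\beta),\ \enc(v^{\rev}\alpha^{\rev}),\ \enc(\beta)\bigr)
\]
satisfies \eqref{eq:guard} by \eqref{eq:concat}. Hence $[\alpha\,|\,u\beta]$ is connected to $[\alpha v\,|\,\beta]$. The pairs $(a,a)$ therefore connect $X_{\alpha\beta}$ to $[\alpha\,|\,\beta]$, and then each rule $(u,v)\in R$ connects $X_{\alpha u\beta}$ to $X_{\alpha v\beta}$.

\emph{Only if.} Say that a state \emph{spells} $\sigma\in\Gamma^m$ if $\sigma=\alpha\beta$, where its first component holds $\alpha^{\rev}$ and its second holds $\beta$. A state spells at most one word, and $X_\sigma$ spells $\sigma$. It is enough to show that if one end of an edge spells a word, then the other end spells an equivalent word. Idle and guess moves do not change the first two components. So let $X$ satisfy \eqref{eq:guard}, let $X'=(y_1,y_2,x_1,x_2)$, and apply Lemma~\ref{lem:stack}.
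\begin{itemize}
\item Suppose that $X$ spells $\alpha\beta$. By Pop and the first equation, $\beta=u\beta'$ and $y_2$ holds $\beta'$. Since $|\alpha v|=|\alpha u|\le m$, Push and the second equation show that $y_1$ holds $(\alpha v)^{\rev}$. So $X'$ spells $\alpha v\beta'\sim\alpha\beta$.
\item Suppose that $X'$ spells $\alpha\beta$. By Pop and the second equation, $\alpha=\alpha'v$ and $x_1$ holds $(\alpha')^{\rev}$. Since $|u\beta|=|v\beta|\le m$, Push and the first equation show that $x_2$ holds $u\beta$. So $X$ spells $\alpha'u\beta\sim\alpha\beta$.\qedhere
\end{itemize}
\end{proof}

\subsection{From the State Graph to a Gap: Proof of Theorem~\ref{thm:rih}}

\begin{proof}[Proof of Theorem~\ref{thm:rih}]
We build an instance $(\Pi,\psi_s,\psi_t)$ as follows.
\begin{description}
\item[Variables:] For each $p\in P$ there are variables $A(p),B(p)\in\F^4$, which together form two tables $A$ and $B$. There are also two switches $\on_A,\on_B\in\{0,1\}$ and a variable $\mv$ that names a move. A table is \emph{active} if its switch equals $1$.
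\item[Constraints:] There is one constraint for each $p\in P$. It requires all of the following.
\begin{itemize}
\item[(C1)] At least one table is active.
\item[(C2)] All four components of each active table pass test $p$.
\item[(C3)] If both tables are active, then $A$ satisfies the guard of $\mv$ at coordinate $p$, and $B(p)=\phi(A)(p)$, where $\phi$ is the map of $\mv$.
\end{itemize}
\item[Initial and Final Assignments:] For a state $X$, let $\psi_X$ set $A=B=X$, make both tables active, and set $\mv$ to idle. This is a satisfying assignment, because $M\subseteq K$. Let $\psi_s:=\psi_{X_{\sigma_s}}$ and $\psi_t:=\psi_{X_{\sigma_t}}$.
\end{description}
All domains have constant size. By (M2), constraint $p$ reads the three control variables, at most $4D$ variables for (C2), and $A(p),A(\tau p),A(\tau^2p),B(p)$. So we may take $k=4D+8$ in the conventions of Section~\ref{sec:csp}. The entries of $w$, $\enc(u)$ and $\enc(v^{\rev})$ are constants written into the predicates, and the reduction takes polynomial time.

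\paragraph{Completeness Analysis.}
Suppose that $\sigma_s\sim\sigma_t$. Reconfiguration sequences can be reversed and concatenated. By Lemma~\ref{lem:graph}, it thus suffices to go from $\psi_X$ to $\psi_{\phi(X)}$ when the state $X$ satisfies the guard of a move with map $\phi$. We do so one variable at a time:
\begin{enumerate}
\item Switch $B$ off, set $\mv$ to the given move, overwrite $B$ with $\phi(X)$, and switch $B$ on.
\item Switch $A$ off, set $\mv$ to idle, overwrite $A$ with $\phi(X)$, and switch $A$ on.
\end{enumerate}
Some table is always active, and an active table is always a state, so (C1) and (C2) hold throughout. Both tables are active only at the start and at the end of each of the two phases, and (C3) holds at these moments. Hence $\val_\Pi(\psi_s\lrsg\psi_t)=1$.

\paragraph{Soundness Analysis.}
Suppose that $\psi_s=\psi_0,\psi_1,\dots,\psi_L=\psi_t$ is a reconfiguration sequence of value at least $1-\eps$. We show that $\sigma_s\sim\sigma_t$. Let $\cC$ be the connected component of $X_{\sigma_s}$ in the state graph.

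\begin{claim}\label{clm:close}
In every $\psi_j$, each active table is within distance $2\eps$ of a state in $\cC$.
\end{claim}

The claim finishes the proof. In $\psi_t$ the table $A=X_{\sigma_t}$ is active, so it is within $2\eps$ of a state in $\cC$. By \eqref{eq:distance} it equals that state, and Lemma~\ref{lem:graph} gives $\sigma_s\sim\sigma_t$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:close}]
We use induction on $j$. The case $j=0$ is clear. Note that (C1) holds in every $\psi_j$, as otherwise all constraints would fail.

In the inductive step it is enough to prove the bound $3\eps$. Indeed, let an active table $Z$ be within $3\eps\le1/64$ of a state $X$. The tests are linear and the components of $X$ pass all of them. So each component of $Z-X$ fails the same tests as the corresponding component of $Z$, and by (C2) these are at most an $\eps$ fraction. The barrier property now gives $\Delta(Z,X)\le2\eps$.

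Consider, then, a table that is active in $\psi_j$.
\begin{description}
\item[Case I: it was active in $\psi_{j-1}$.] It has changed in at most one coordinate, so it is within $2\eps+1/N\le3\eps$ of a state in $\cC$.

\item[Case II: it has just been switched on.] By (C1), the other table was active in $\psi_{j-1}$. That table is still active and unchanged, so it is within $2\eps$ of some $Y\in\cC$. Let $\phi$ be the map of the current move. By (C3) we have $\Delta(B,\phi(A))\le\eps$. Put $X:=Y$ if the other table is $A$, and $X:=\phi^{-1}(Y)$ if it is $B$. In both cases, (M1) and the triangle inequality show that $X$ is a state with
\[
\Delta(A,X)\le3\eps\qquad\text{and}\qquad\Delta(B,\phi(X))\le3\eps .
\]
One of $X$ and $\phi(X)$ is $Y$. It remains to check that $X$ satisfies the guard, since then both lie in $\cC$.

Take an equation of the guard. By (C3), $A$ satisfies it at all but an $\eps$ fraction of the coordinates $p$. By (M2), it involves three entries of $A$. As $\tau$ is a permutation, each of these differs from the corresponding entry of $X$ for at most a $3\eps$ fraction of $p$. So $X$ satisfies the equation at all but a $10\eps<1/64$ fraction of the coordinates. For the state $X$, both sides of the equation lie in $K$. By \eqref{eq:distance} they are equal.\qedhere
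\end{description}
\end{proof}

\subsection{An Expander Code with a Cyclic Symmetry}\label{sec:code}

\begin{proof}[Proof of Lemma~\ref{lem:code}]
Let $n$ be the least power of $4$ that is at least $64m$. Take the graph of Theorem~\ref{thm:expander}, with walk matrix $H$, and identify its vertices with $\Z_n$ in any way. We regard it as having $dH_{ij}$ arcs from $i$ to $j$. A \emph{2-walk} is a pair of consecutive arcs. Exactly $D$ of them start at each vertex, and exactly $D$ end at each vertex.

\paragraph{The Graph.}
Let $P$ be the set of pairs $(a,\omega)$, where $a\in\Z_n$ and $\omega$ is a 2-walk, and let $\tau(a,\omega):=(a+1,\omega)$. Then $N=n^2D\ge1000$. We view $P$ as the edge set of a bipartite multigraph with a copy of $\Z_n^2$ on each side: if $\omega$ visits $i,j,l$ in this order, then $(a,\omega)$ joins the left vertex $(a,i)$ to the right vertex $(a+j,l)$.

The edges at a left vertex $(a,i)$ correspond bijectively to the 2-walks starting at $i$, and those at a right vertex $(a,i)$ to the 2-walks ending at $i$. Fix an order on all 2-walks, and list the $D$ edges at each vertex accordingly. On either side, $\tau$ then maps the list at $(a,i)$ to the list at $(a+1,i)$, in order.

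The matrix of a random step from left to right is $W=(I\otimes H)\,Q\,(I\otimes H)$, where $Q$ is the permutation matrix of $(a,j)\mapsto(a+j,j)$. If both copies of $H$ are replaced by $J$, then $j$ and $l$ are independent and uniform, so the endpoint $(a+j,l)$ is uniform and the product equals $J\otimes J$. All factors have norm $1$, so each replacement changes the product by at most $1/32$ in norm. Thus $\|W-J\otimes J\|\le1/16$. Consequently, if a set $U$ of left vertices and a set $U'$ of right vertices each have size at most $\rho n^2$, then the fraction of edges that join them is
\begin{equation}\label{eq:mixing}
n^{-2}\,\mathbf 1_U^{\top}W\mathbf 1_{U'}\le\rho^2+\rho/16 .
\end{equation}

\paragraph{The Tests.}
Fix distinct $\theta_1,\dots,\theta_D\in\F$. A vertex with edge list $p_1,\dots,p_D$ imposes on $f\in\F^P$ the $D/4$ equations
\[
\sum_{i=1}^{D}\theta_i^{\,r}f(p_i)=0\qquad(0\le r<D/4),
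\]
where $0^0=1$. Test $p$ consists of the equations of both endpoints of $p$. Any $D/4$ columns of the system above form an invertible Vandermonde matrix. So if $f$ is nonzero on at least one and at most $D/4$ of the edges at a vertex, then $f$ violates an equation of that vertex.

\paragraph{Barrier.}
Let $f$ have weight $\mu\le1/64$. Call a vertex \emph{heavy} if $f$ is nonzero on more than $D/4$ of its edges. Each side has at most $\mu N/(D/4)=4\mu n^2$ heavy vertices. By \eqref{eq:mixing}, the fraction of edges with two heavy endpoints is at most $16\mu^2+\mu/4\le\mu/2$. So at least a $\mu/2$ fraction of all edges $p$ have $f(p)\ne0$ and an endpoint that is not heavy. For each of them, $f$ fails test $p$.

\paragraph{Symmetry.}
The equations of $(a,i)$ applied to $Tf$ are those of $(a+1,i)$ applied to $f$, so $TK=K$. Clearly $T^n=I$. As $n$ is a power of two and $\F$ has characteristic two, $S^n=T^n-I=0$.

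\paragraph{Depth.}
There are $2n^2\cdot D/4=N/2$ equations, so $\dim K\ge N/2$. The kernel of $S$ consists of the vectors that are constant on each cycle of $\tau$, and so has dimension $N/n$. Therefore
\[
\dim\ker S^m\le mN/n<N/2\le\dim K .
\]
Compute a basis of $K$ by Gaussian elimination. Some basis vector $w$ has $S^mw\neq0$.
\end{proof}

\section{Conclusion and Open Questions}

We have derived \RIH\ directly from expander graphs. A \PCP\ verifier must judge a string about which nothing is known, while here every string under test has been reached from a codeword by small steps. That is why a barrier can replace local testability. The argument does not reprove the \PCP\ theorem: if an entire reconfiguration sequence is written down as one proof, a cheating prover may violate constraints in only a tiny fraction of its assignments.

Two questions remain. Can an equally direct reduction achieve arity two with a small alphabet and a good gap? And can the number of variables, which is $O(m^2)$ for a machine using space $m$, be brought down to $O(m)$ while keeping the proof this elementary?

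\begin{thebibliography}{ABGNV26}
\small

\bibitem[ABGNV26]{ABGNV26}
A.~Anshu, N.~P. Breuckmann, L.~Golowich, Q.~T. Nguyen, and U.~Vazirani.
Classical adversarial fault-tolerance and PCPs. arXiv:2608.16860, 2026.

\bibitem[ABN23]{ABN23}
A.~Anshu, N.~P. Breuckmann, and C.~Nirkhe.
NLTS Hamiltonians from good quantum codes. In \emph{STOC}, 2023.

\bibitem[ALMSS98]{ALMSS98}
S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy.
Proof verification and the hardness of approximation problems. \emph{J. ACM}, 45(3), 1998.

\bibitem[AS98]{AS98}
S.~Arora and S.~Safra.
Probabilistic checking of proofs: A new characterization of NP. \emph{J. ACM}, 45(1), 1998.

\bibitem[BGHSV06]{BGHSV06}
E.~Ben-Sasson, O.~Goldreich, P.~Harsha, M.~Sudan, and S.~Vadhan.
Robust PCPs of proximity, shorter PCPs, and applications to coding. \emph{SIAM J. Comput.}, 36(4), 2006.

\bibitem[BO84]{BO84}
G.~Bauer and F.~Otto.
Finite complete rewriting systems and the complexity of the word problem. \emph{Acta Informatica}, 21, 1984.

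\bibitem[Din07]{Din07}
I.~Dinur. The PCP theorem by gap amplification. \emph{J. ACM}, 54(3), 2007.

\bibitem[DR06]{DR06}
I.~Dinur and O.~Reingold.
Assignment testers: Towards a combinatorial proof of the PCP theorem. \emph{SIAM J. Comput.}, 36(4), 2006.

\bibitem[GG81]{GG81}
O.~Gabber and Z.~Galil.
Explicit constructions of linear-sized superconcentrators. \emph{J. Comput. Syst. Sci.}, 22(3), 1981.

\bibitem[GKMRW]{GKMRW}
V.~Guruswami, Karthik C.~S., P.~Manurangsi, X.~Ren, and K.~Wu.
On inapproximability of reconfiguration problems: PSPACE-hardness and some tight NP-hardness results. arXiv:2312.17140. First version by Karthik C.~S. and P.~Manurangsi, December 2023.

\bibitem[HLW06]{HLW06}
S.~Hoory, N.~Linial, and A.~Wigderson.
Expander graphs and their applications. \emph{Bull. Amer. Math. Soc.}, 43(4), 2006.

\bibitem[HO24]{HO24}
S.~Hirahara and N.~Ohsaka.
Probabilistically checkable reconfiguration proofs and inapproximability of reconfiguration problems. In \emph{STOC}, 2024. arXiv:2401.00474.

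\bibitem[HO26]{HO26}
S.~Hirahara and N.~Ohsaka.
Optimal PSPACE-hardness of approximating $q$-CSP reconfiguration. arXiv:2607.28099, 2026.

\bibitem[IDH+11]{IDH11}
T.~Ito, E.~D. Demaine, N.~J.~A. Harvey, C.~H. Papadimitriou, M.~Sideri, R.~Uehara, and Y.~Uno.
On the complexity of reconfiguration problems. \emph{Theor. Comput. Sci.}, 412, 2011.

\bibitem[JMO+22]{JMO22}
F.~G. Jeronimo, T.~Mittal, R.~O'Donnell, P.~Paredes, and M.~Tulsiani.
Explicit abelian lifts and quantum LDPC codes. In \emph{ITCS}, 2022. arXiv:2112.01647.

\bibitem[Mar73]{Mar73}
G.~A. Margulis.
Explicit constructions of concentrators. \emph{Problemy Peredachi Informatsii}, 9(4), 1973.

\bibitem[Ohs23]{Ohs23}
N.~Ohsaka.
Gap preserving reductions between reconfiguration problems. In \emph{STACS}, 2023. arXiv:2212.04207.

\bibitem[Ohs25]{Ohs25}
N.~Ohsaka.
Yet another simple proof of the PCRP theorem. In \emph{ICALP}, LIPIcs 334, Article 122, 2025.

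\bibitem[PK22]{PK22}
P.~Panteleev and G.~Kalachev.
Quantum LDPC codes with almost linear minimum distance. \emph{IEEE Trans. Inf. Theory}, 68(1), 2022.

\bibitem[RV05]{RV05}
E.~Rozenman and S.~Vadhan.
Derandomized squaring of graphs. In \emph{RANDOM}, 2005.

\bibitem[RVW02]{RVW02}
O.~Reingold, S.~Vadhan, and A.~Wigderson.
Entropy waves, the zig-zag graph product, and new constant-degree expanders. \emph{Ann. of Math.}, 155(1), 2002.

\bibitem[SS96]{SS96}
M.~Sipser and D.~A. Spielman.
Expander codes. \emph{IEEE Trans. Inf. Theory}, 42(6), 1996.

\bibitem[Tan81]{Tan81}
R.~M. Tanner.
A recursive approach to low complexity codes. \emph{IEEE Trans. Inf. Theory}, 27(5), 1981.

\bibitem[Wro18]{Wro18}
M.~Wrochna.
Reconfiguration in bounded bandwidth and tree-depth. \emph{J. Comput. Syst. Sci.}, 93, 2018. arXiv:1405.0847.

\end{thebibliography}

\end{document}
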